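\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rad}{{\rm Rad}}
\newcommand{\Med}{{\rm Med}}
\newcommand{\IND}{\mathbf{1}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\proof{\noindent{\bf Proof.}\ \ }
\def\endproof{{\mbox{}\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}}

\begin{document}
\title{Aggregation for heavy-tailed classes at the gaussian rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct an aggregation procedure for an arbitrary class that satisfies an $L_q$--$L_2$ norm equivalence for some $q>2$. The procedure is not told the $L_2$ structure of the class, the noise level, or the accuracy it will achieve. Apart from a subgaussian confidence term, its excess risk is bounded by the smaller of two quantities. The first is a local, constant-confidence version of Mendelson's optimistic rate. The second is a fixed point of the gaussian process indexed by the class, plus the price of learning $L_2$ distances up to a constant factor. That price vanishes when the VC dimension is at most a small multiple of the sample size. We prove that it cannot be avoided in general, and that the gaussian term is the minimax rate of proper learning over every convex set of moderate dimension.
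\end{abstract}

\section{Introduction}
This article concerns prediction with respect to the squared loss. A class $F$ of functions on a set $\Omega$ is known, while the distribution of a pair $(X,Y)\in\Omega\times\R$ is not. The risk of a function $f$ is $R(f)=\E(f(X)-Y)^2$. We suppose that $R$ has a minimizer $f^*$ in $F$, and write $\xi=f^*(X)-Y$. The $L_2$ norm is denoted by $\|\cdot\|$ and its unit ball by $D$.

\begin{Definition}
An {\rm aggregation procedure} maps a sample of independent copies of $(X,Y)$ to a function $\tilde f$ on $\Omega$. Its {\rm excess risk} is $R(\tilde f)-R(f^*)$, computed conditionally on the sample. The procedure is {\rm proper} if $\tilde f$ always belongs to $F$.
\end{Definition}

No convexity is imposed on $F$, and $\E(Y|X)$ need not belong to it. Our only hypothesis is the following, in which $U=(F+F)/2$.

\begin{Assumption}\label{ass}
There are $2<q\le4$, $L\ge1$ and $\sigma<\infty$ such that $\|\xi\|\le\sigma$ and, for every $h\in U-U$,
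$$
\|h\|_{L_q}\le L\|h\|<\infty\qquad\text{and}\qquad\|\xi h\|\le\sigma\|h\|.
$$
\end{Assumption}

Requiring $q\le4$ costs nothing. The conditions on $\sigma$ hold if $\E(\xi^2|X)\le\sigma^2$, and when $q=4$ they hold with $\sigma=L\|\xi\|_{L_4}$.

\subsection{The optimistic rate and its successors}
Let $(\eps_i)$ be independent random signs, independent of the sample, and set
$$
\Rad(H)=\E\sup_{h\in H}\Big|\frac1N\sum_{i=1}^N\eps_ih(X_i,Y_i)\Big| .
$$
Put ${\rm star}(H)=\{\lambda h:0\le\lambda\le1,\ h\in H\}$ and $F_r={\rm star}(F-f^*)\cap rD$.

\begin{Definition}
For $0<\zeta<1$, let $r_Q=\inf\{r>0:\Rad(F_r)\le\zeta r\}$ and
$$
r_M=\inf\Big\{r>0:\ \Pr\Big(\sup_{h\in F_r}\Big|\frac1N\sum_{i=1}^N\eps_i\xi_ih(X_i)\Big|>\zeta r^2\Big)\le\frac1{100}\Big\}.
$$
\end{Definition}
Since $F_{\lambda r}\subset\lambda F_r$ for $\lambda\ge1$, each inequality holds for every $r$ above the corresponding infimum.

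Three earlier results are our points of comparison.

The first is the main theorem of Mendelson \cite{M1}. Let $H={\rm star}(U-U)$ and assume norm equivalence on $H-H$. That theorem bounds the excess risk of a procedure, with probability $1-\delta-2e^{-cN}$, by the \emph{optimistic rate} $r_{\rm opt}$. This rate dominates the squares of two larger versions of the parameters above. In the version of $r_Q$, the set ${\rm star}(F-f^*)$ is replaced by $H-H$. In the version of $r_M$, the class $F$ is replaced by $U$, the centre $f^*$ by the worst point of $U$, and $1/100$ by $\delta/4$. Thus, for matching constants and $\delta\le1/25$, one has $r_Q^2+r_M^2\le r_{\rm opt}$. For heavy-tailed data, $r_{\rm opt}$ can grow polynomially in $1/\delta$.

The second is the procedure of \cite{M2}, which builds on the tournaments of \cite{LuM}. It reduces the dependence on $\delta$ to an additive term $\sigma^2\log(2/\delta)/N$. Its complexity terms are still Rademacher fixed points, now defined by expectations, both for $F$ and for a subclass of $U$. It receives the desired accuracy as input.

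Rademacher averages are sensitive to heavy tails, and the third result avoids them. Bartl and Mendelson \cite{BM1} showed that they can be replaced by gaussian averages when $F$ is \emph{convex} and the learner has a \emph{distance oracle}, which reports all $L_2$ distances in $F$ up to a constant factor. They also require $q=4$, a bound on the global entropy of $F$, and the desired accuracy as input.

In the setting of \cite{M1} there is neither convexity nor an oracle. We determine how much of the gaussian bound survives there.

\subsection{The gaussian rate}
Let $(G_h)$ be the canonical gaussian process on $L_2$, and set
$$
w_N(H)=\sup\Big\{\E\max_{h\in S}G_h:\ S\subset H,\ 1\le|S|\le e^N\Big\}.
$$
This never exceeds the usual gaussian width. Define also
$$
p=\frac1{10}\Big(\frac3{4L^2}\Big)^{q/(q-2)},\qquad\Lambda=\frac2{\sqrt p},\qquad
K_r=\Big\{\min\Big(\frac{|h|}{\max(\|h\|,r)},\Lambda\Big):h\in F-F\Big\}.
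$$

\begin{Definition}
For $0<\zeta<1$, the {\rm gaussian fixed point} and the {\rm resolution} are
\begin{align*}
r_G&=\inf\big\{r>0:\ (\sigma+t)\,w_N\big((F-f^*)\cap tD\big)\le\zeta\sqrt N\,t^2\ \text{ for all }t\ge r\big\},\\
\rho&=\inf\{r>0:\ \Rad(K_r)\le\zeta\}.
\end{align*}
\end{Definition}

The parameter $r_G$ sees only $\sigma$ and the $L_2$ geometry of $F$ around $f^*$. The resolution is a scale above which the sample reveals $L_2$ distances up to a constant factor. It does not involve $Y$. By contraction, it is at most the quadratic fixed point $r_{Q,2}(F,\zeta/2)$ of \cite{M1}. It can be far smaller, because $K_r$ is uniformly bounded.

\begin{Theorem}\label{thm:main}
Given $q$ and $L$, there are constants $\zeta,c_0,c_1$ with the following property. Let $F$ be any class, $0<\delta<1$, $\kappa>0$ and $N\ge c_0\log(2/\delta)$. There is a procedure that uses $4N$ observations, depends only on $F,q,L,\delta,\kappa$, and returns an average $\tilde f$ of four members of $F$. For every $(X,Y)$ satisfying Assumption \ref{ass}, with probability at least $1-\delta$,
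\begin{equation}\label{eq:main}
R(\tilde f)-R(f^*)\le c_1\Big(\min\big\{r_Q^2+r_M^2,\ \ r_G^2+\sigma\rho+\rho^2\big\}+\frac{\sigma^2\log(2/\delta)}N+\kappa\Big).
\end{equation}
\end{Theorem}

The number $\kappa$ is an optimization tolerance. It is present because some infima need not be attained, and it may be taken arbitrarily small at no cost. When $F$ is convex, the procedure is proper.

The first entry of the minimum is at most $r_{\rm opt}$. By Markov's inequality it is also at most the complexity term of \cite{M2}, up to the choice of constants, and it is attained here without knowledge of the accuracy. (The hypotheses in \cite{M2} are somewhat weaker: uniform integrability replaces norm equivalence, and the bound on $\|\xi h\|$ is stated for $h\in F-f^*$.) The main gain is the second entry.

\begin{Corollary}\label{cor}
In the setting of Theorem \ref{thm:main} there is $c=c(q,L)$ such that each of the following holds with probability at least $1-\delta$.
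\begin{enumerate}
\item If the sets $\{|h|>t\}$, $h\in F-F$, $t>0$, have VC dimension at most $v\ge1$, and $N\ge cv$, then the excess risk is at most $c(r_G^2+\sigma^2\log(2/\delta)/N+\kappa)$.
\item If $F$ is finite and $N\ge c\log(2|F|)$, then the excess risk is at most $c(\sigma^2\log(2|F|/\delta)/N+\kappa)$.
\end{enumerate}
\end{Corollary}

The first part covers every set of linear functionals on $\R^n$ once $N\gtrsim n$, and every set of $s$-sparse ones once $N\gtrsim s\log(en/s)$. The covariance may be unknown and the tails polynomial. In Section \ref{sec:cor} we exhibit a dictionary for which the bounds of \cite{M1,M2} are of order at least $1$, while \eqref{eq:main} is of order $(\log N)/N$.

With an oracle, the resolution disappears.

\begin{Theorem}\label{thm:oracle}
Suppose that $F$ has finite $L_2$ diameter, that Assumption \ref{ass} holds, and that the learner is given a symmetric function $d$ with $\|f-g\|/\gamma\le d(f,g)\le\|f-g\|$ on $F$. There are $\zeta,c_0,c_1$, depending only on $q,L,\gamma$, such that for $N\ge c_0\log(2/\delta)$ a procedure using $N$ observations, and depending only on $F,d,q,L,\gamma,\delta,\kappa$, satisfies with probability at least $1-\delta$
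$$
R(\tilde f)-R(f^*)\le c_1\Big(r_G^2+\frac{\sigma^2\log(2/\delta)}N+e^{-2N}{\rm diam}^2(F)+\kappa\Big).
$$
\end{Theorem}

For a convex class, the entropy condition of \cite{BM1} at scale $r$ forces ${\rm diam}(F)\lesssim e^Nr$. Theorem \ref{thm:oracle} therefore contains the main result of \cite{BM1}. It removes convexity, the fourth moments, the entropy condition and the knowledge of the accuracy.

Finally, both parts of the new rate are needed.

\begin{Theorem}\label{thm:lower}
Fix $0<\zeta<1$, and consider procedures that use $4N$ observations.
\begin{enumerate}
\item Let $N\ge16/\zeta^2$ and $0<a\le1/2$. There are a convex class and finitely many distributions, each satisfying Assumption \ref{ass} with $q=4$, $L=3^{1/4}$, $\sigma=1$, and each having $r_G\le4/(\zeta\sqrt N)$ and $\rho\le2a/\zeta$, with the following property. Every procedure has excess risk at least $a$, with probability at least $1/2$, under one of these distributions.
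\item Let $X$ be standard gaussian in $\R^n$, let $T\subset\R^n$ be closed and convex, $F=\{\langle t,\cdot\rangle:t\in T\}$ and $N\ge4n/\zeta^2$. For $t_0\in T$ and $s>0$, let $r(t_0,s)$ be the value of $r_G$ computed with centre $\langle t_0,\cdot\rangle$ and $\sigma=s$. Suppose that $r(t_0,s)\ge C(\zeta)s/\sqrt N$. Then for every proper procedure there is $z$ with $|z-t_0|\le s$ such that, for $Y=\langle z,X\rangle+sW$ with $W$ an independent standard gaussian, the excess risk is at least $c(\zeta)r^2(t_0,s)$ with probability at least $2/5$.
\end{enumerate}
\end{Theorem}

Taking $a=1/2$ in the first part shows that the theorem of \cite{BM1} fails without its oracle. Taking $a=N^{-1/2}$ shows that $\sigma\rho+\rho^2$ cannot be replaced by $\rho^2$ in \eqref{eq:main}.

The targets in the second part satisfy Assumption \ref{ass} with $\sigma=2s$, and $r(t_0,2s)\le2r(t_0,s)$ by convexity. Together with Corollary \ref{cor}, this identifies $\sup_{t_0}r^2(t_0,s)$ as the minimax rate of proper learning at constant confidence, for every convex $T$, whenever $N\gtrsim n$ and this quantity is $\gtrsim s^2/N$. Misspecification matters here: for well-specified targets, smaller rates given by local entropy are available \cite{M3,LN}. We do not claim optimality class by class among improper procedures, nor computational efficiency.

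\begin{Remark}
The arXiv statement of \cite{M1} asks only that $Y\in L_2$ and has no term involving $\sigma$. Some such term is necessary, because quantiles do not see rare values of the target. Let $F$ consist of the constants in $[-1,1]$, and let $Y=\pm\IND_E/\Pr(E)$, where $E$ is independent of $X$ and $\Pr(E)\ll\delta/N$. For both signs $r_{\rm opt}\lesssim\log(2/\delta)/N$ when $N$ is large, and typically every $Y_i$ is zero. Yet $f^*=\pm1$, and any function has excess risk at least $1$ for one of the signs.
\end{Remark}

Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ depend only on $q$ and $L$. We set $\alpha=1-2/q$ and $k_0=\lceil16/\alpha\rceil$. Symmetrization, contraction and the bounded differences inequality are used as in \cite{LT,BLM}. We take measurability for granted; when $F$ is countable, every selection below can be made measurably by following an enumeration.

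\section{The aggregation procedure}\label{sec:proc}
The procedure builds two candidates, one for each entry of the minimum in \eqref{eq:main}, and then combines them. Each candidate comes from a rule that turns pairwise comparisons and crude distances into a single midpoint.

Several ingredients are borrowed. Gaining from convex combinations of near-minimizers goes back to \cite{Aud,LM}, and midpoints are used in \cite{M1,M2,KRV}. Min-max forms of robust comparisons appear in \cite{AC,LL,MVZ}. Order statistics serve as distance estimates in \cite{M2}. The idea of summing robust mean estimates along a generic chaining is due to \cite{BM1,BM2}. What we add is a penalized midpoint rule that needs no accuracy parameter, a chaining that works in all balls at all scales, and a data-driven discretization that replaces the oracle.

\begin{Definition}
Let $V\subset F$, let $A:V\times V\to\R$ be antisymmetric, and let $d:V\times V\to[0,\infty)$ be symmetric and vanish on the diagonal. Put $b=d^2/20$,
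$$
S(v)=\sup_{w\in V}\big(A(v,w)-b(v,w)\big),\qquad\Phi(v,w)=S(v)+S(w)-3b(v,w).
$$
Choose $v_1,v_2\in V$ with $\Phi(v_1,v_2)\le\inf\Phi+\kappa$, and set ${\rm Mid}(V,A,d)=(v_1+v_2)/2$.
\end{Definition}

Here $A(v,w)$ stands for an estimate of $R(v)-R(w)$. It only has to be accurate against one reference point, which the learner need not know.

\begin{Lemma}\label{lem:mid}
Let $\gamma\ge1$, $\eta=1/(20\gamma^2)$, $r\ge\sqrt\kappa$ and $v_0\in V$. Write $m_v=\max(\|v-v_0\|,r)$, and suppose that for all $v,w\in V$:
\begin{enumerate}
\item[(a)] $\|v_0-f^*\|\le r$ and $R(v_0)\le R(f^*)+r^2$;
\item[(b)] $A(v,v_0)\ge R(v)-R(v_0)-\eta m_v^2$;
\item[(c)] $d(v,v_0)\ge\|v-v_0\|/\gamma$ whenever $\|v-v_0\|\ge r$;
\item[(d)] $d^2(v,w)\le\|v-w\|^2+\eta(m_v^2+m_w^2)$.
\end{enumerate}
Then $u={\rm Mid}(V,A,d)$ is well defined, and
\begin{equation}\label{eq:mid}
R(u)-R(f^*)+\frac\eta8\|u-f^*\|^2\le9r^2.
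\end{equation}
\end{Lemma}

\proof Put $e_v=R(v)-R(v_0)$ and $b_v=b(v,v_0)$. By (c), $\eta m_v^2\le b_v+r^2$. Hence (b) and (d) give
\begin{equation}\label{eq:mid1}
A(v,v_0)\ge e_v-b_v-r^2,\qquad b(v,w)\le\tfrac1{20}\big(\|v-w\|^2+b_v+b_w\big)+r^2.
\end{equation}
By (a), $e_w\ge-r^2$ for every $w\in V$. Using antisymmetry,
\begin{equation}\label{eq:mid2}
S(v_0)\le2r^2,\qquad S(v)\ge e_v-2b_v-r^2.
\end{equation}
Taking $w=v_0$ in \eqref{eq:mid1} gives $b_v\le\|v-v_0\|^2/19+2r^2$, and therefore
$$
\Phi(v,w)\ge e_v+e_w-\tfrac12\|v-v_0\|^2-\tfrac12\|w-v_0\|^2-Cr^2.
$$
Since $e_v\ge\|v-v_0\|^2-2R(v_0)^{1/2}\|v-v_0\|$, the function $\Phi$ is bounded below. Also $\Phi(v_0,v_0)<\infty$. So $u$ is well defined and $S(v_1),S(v_2)$ are finite.

The inequality $\Phi(v_1,v_2)\le\Phi(v_1,v_0)+r^2$ yields $S(v_2)+3b_{v_1}\le3r^2+3b(v_1,v_2)$. Add the same inequality with $v_1$ and $v_2$ exchanged, and apply \eqref{eq:mid2} and \eqref{eq:mid1}:
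$$
e_{v_1}+e_{v_2}+b_{v_1}+b_{v_2}\le8r^2+6b(v_1,v_2)\le14r^2+\tfrac3{10}\big(\|v_1-v_2\|^2+b_{v_1}+b_{v_2}\big).
$$
By the parallelogram law,
$$
R(u)-R(v_0)=\tfrac12(e_{v_1}+e_{v_2})-\tfrac14\|v_1-v_2\|^2\le7r^2-\tfrac14(b_{v_1}+b_{v_2}).
$$
Finally, $\|u-f^*\|\le m_{v_1}+m_{v_2}$, so $\eta\|u-f^*\|^2\le2(b_{v_1}+b_{v_2})+4r^2$. Together with (a), this proves \eqref{eq:mid}.
\endproof

\subsection{The construction of $V$}\label{sec:V}
Split the data into four samples ${\cal D}_1,\dots,{\cal D}_4$ of size $N$. Fix an integer $k\ge k_0$, which will be of order $\log(2/\delta)$. Let $Q_j(h)$ be the $\lceil3pN\rceil$-th largest value of $|h|$ on ${\cal D}_j$, and set
$$
d_j(f,g)=Q_j(f-g)/\Lambda,\qquad\beta=4\Lambda.
$$
Call a pair in $F$ \emph{inconsistent} if $\max(d_1,d_2)>\beta\min(d_1,d_2)$ at that pair. Let $\hat\rho$ be the supremum of $\max(d_1,d_2)$ over the inconsistent pairs, and zero if there are none.

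Choose $\hat f\in F$ with $Q_1(\hat f-Y)\le\inf_{f\in F}Q_1(f-Y)+\sqrt\kappa$. Let $\hat\sigma$ be the $k$-th largest value of $|\hat f-Y|$ on ${\cal D}_2$, and put
$$
F'=\{f\in F:\ d_1(f,\hat f)\le8\beta\hat\sigma+2\beta\hat\rho\}.
$$
Let $V$ be a maximal subset of $F'$ in which distinct points satisfy $d_1>2\beta\hat\rho$.

\subsection{The comparisons}\label{sec:comp}
Given an $N$-sample and $1\le K\le N$, take $K$ disjoint blocks of size $\lfloor N/K\rfloor$, and write $P_I$ for the average over a block $I$. Let $\Med_K(f,g)$ be the median of the $K$ numbers $P_I\big((f-Y)^2-(g-Y)^2\big)$. For even $K$ we average the two middle values, so that $\Med_K$ is antisymmetric.

Now let $d$ be a nonnegative symmetric function on $V\times V$ that vanishes on the diagonal, and let $0<\theta<1$. First replace $d(v,w)$ by the infimum of the $d$-lengths of finite paths from $v$ to $w$ in $V$. This makes $d$ a pseudometric and preserves the bounds $\|v-w\|/\gamma\le d(v,w)\le\|v-w\|$ whenever they hold on $V$. Let $\Delta$ be the $d$-diameter of $V$. The \emph{chained comparison} $A_{V,d}$ is zero if $\Delta=0$, and is otherwise defined in three steps.

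\medskip\noindent\emph{Balls.} Let ${\cal T}=\{2^{-j}\Delta:0\le j\le2N\}$. For $t\in{\cal T}$, let ${\cal C}_t\subset V$ be a maximal set whose pairwise distances exceed $t$. For $x\in{\cal C}_t$, put
$$
B_{t,x}=\{v\in V:d(v,x)\le2t\},\qquad n_{t,x}=|\{x'\in{\cal C}_t:d(x,x')\le4t\}|.
$$

\noindent\emph{Chains.} Let $s_0$ be the least integer with $2^{s_0}\ge k+\log n_{t,x}$ (possibly $s_0=\infty$), and let $s_1$ be the greatest integer with $2^{s_1}\le\theta N$. If $s_0>s_1$, set $\hat R_{t,x}=0$. Otherwise, choose nonempty sets $T_s\subset B_{t,x}$ with $|T_s|\le e^{2^s}$ that minimize, up to an additive error $t$, the quantity
\begin{equation}\label{eq:functional}
\sup_{v\in B_{t,x}}\sum_{s=s_0}^{s_1}2^{s/2}d(v,T_s).
\end{equation}
Let $\pi_sv$ be a point of $T_s$ nearest to $v$, let $\pi_{s_0-1}v=x$, and set
$$
\hat R_{t,x}(v)=\sum_{s=s_0}^{s_1}\Med_{2^s}(\pi_sv,\pi_{s-1}v).
$$

\noindent\emph{Pairs.} To each unordered pair $\{v,w\}$ assign the least $t\in{\cal T}$ with $d(v,w)\le t$, and a point $x\in{\cal C}_t$ with $v,w\in B_{t,x}$. Such a point exists by the maximality of ${\cal C}_t$. Set $A_{V,d}(v,w)=\hat R_{t,x}(v)-\hat R_{t,x}(w)$.

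\begin{Definition}\label{def:proc}
With the comparisons computed on ${\cal D}_3$, let
$$
u_1={\rm Mid}(F,\Med_k,d_1),\qquad u_2={\rm Mid}(V,A_{V,d_1/\beta},d_1/\beta).
$$
A candidate that is undefined, because a quantity in its construction is infinite, is replaced by a fixed member of $F$. On ${\cal D}_4$ compute $a=\Med_k(u_1,u_2)$ and $b=d_4^2(u_1,u_2)/4$. The procedure returns $\tilde f=u_1$ if $a<-b$, $\tilde f=u_2$ if $a>b$, and $\tilde f=(u_1+u_2)/2$ otherwise.
\end{Definition}

\section{The high probability events}
We now establish the estimates that feed Lemma \ref{lem:mid}. Assumption \ref{ass} is in force throughout.

\subsection{Crude distances and the set $V$}
\begin{Lemma}\label{lem:quant}
Let $H\subset D$ consist of multiples of members of $U-U$, and suppose that $\Rad(\{\min(|h|,\Lambda):h\in H\})\le p/32$. With probability at least $1-2e^{-cN}$, every $h\in H$ satisfies $Q_j(h)\le\Lambda$, and every $h\in H$ with $\|h\|=1$ satisfies $|h|\ge1/4$ on at least $9pN$ points of ${\cal D}_j$. In particular $Q_j(h)\ge1/4$ for the latter functions.
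\end{Lemma}

\proof Let $\phi_1$ rise linearly from $0$ to $1$ on $[\Lambda/2,\Lambda]$, let $\phi_2$ do the same on $[1/4,1/2]$, and extend both by constants. Chebyshev's inequality gives $\E\phi_1(|h|)\le p$. If $\|h\|=1$, H\"older's inequality gives $1\le1/4+L^2\Pr(|h|\ge1/2)^\alpha$, so $\E\phi_2(|h|)\ge10p$.

Each $\phi_i(|h|)$ is a $4$-Lipschitz function of $\min(|h|,\Lambda)$ that vanishes at zero. By symmetrization and contraction, the expected supremum over $H$ of the deviation of its empirical mean is at most $p/2$. By bounded differences, that supremum is at most $p$ with probability $1-e^{-cN}$. On both events, $|h|\ge\Lambda$ on at most $2pN$ points, and the second assertion holds as well.
\endproof

Applied to a single function, the lemma shows that for $N\ge C$ and fixed $f,g\in U$,
\begin{equation}\label{eq:single}
\Pr\big(\|f-g\|/\beta\le d_j(f,g)\le\|f-g\|\big)\ge1-2e^{-cN}.
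\end{equation}

\begin{Theorem}\label{thm:V}
Let $\bar\rho>0$ satisfy $\Rad(K_{\bar\rho})\le p/32$, and let $N\ge Ck$. With probability at least $1-Ce^{-ck}$, the set $V$ of Section \ref{sec:V} has the following properties.
\begin{enumerate}
\item $\|v-w\|/\beta^3\le d_1(v,w)/\beta\le\|v-w\|$ for all $v,w\in V$.
\item ${\rm diam}(V,L_2)\lesssim\sqrt N(\sigma+\bar\rho+\sqrt\kappa)$.
\item Some $v_0\in V$ satisfies $\|v_0-f^*\|^2+R(v_0)-R(f^*)\lesssim\sigma\bar\rho+\bar\rho^2+\sigma^2k/N$.
\end{enumerate}
\end{Theorem}

\proof \emph{Step 1: the estimated resolution.} Apply Lemma \ref{lem:quant} on ${\cal D}_1$ and ${\cal D}_2$ to the functions $h/\max(\|h\|,\bar\rho)$, $h\in F-F$. For $j=1,2$ we obtain
\begin{equation}\label{eq:dist}
d_j(f,g)\le\max(\|f-g\|,\bar\rho),\qquad d_j(f,g)\ge\|f-g\|/\beta\ \text{ if }\|f-g\|\ge\bar\rho .
\end{equation}
Inconsistent pairs therefore have $\|f-g\|<\bar\rho$, and $\hat\rho\le\bar\rho$.

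Call a pair \emph{bad} if $d_1(f,g)>\beta\|f-g\|$ or $\|f-g\|>\beta^2d_1(f,g)$. Let $y$ be the supremum of $\max(d_1(f,g),\|f-g\|)$ over bad pairs, and zero if there are none. It depends only on ${\cal D}_1$, and is finite when \eqref{eq:dist} holds for $j=1$. If $y>0$, condition on ${\cal D}_1$ and fix one bad pair at which the maximum is at least $y/2$. On the event \eqref{eq:single} for this pair and $j=2$, the pair is inconsistent and $\max(d_1,d_2)\ge y/(2\beta)$. Thus $y\le2\beta\hat\rho$, which means that for all $f,g\in F$,
\begin{equation}\label{eq:valid}
\max(d_1(f,g),\|f-g\|)>2\beta\hat\rho\quad\Longrightarrow\quad\beta^{-2}\|f-g\|\le d_1(f,g)\le\beta\|f-g\|.
\end{equation}
This proves the first assertion. By maximality, it also shows that every point of $F'$ is within $L_2$ distance $2\beta^3\bar\rho$ of $V$.

\emph{Step 2: the diameter.} Since $\Pr(|\xi|>\Lambda\sigma)\le p/4$, we have $Q_1(\xi)\le\Lambda\sigma$ with probability $1-e^{-cN}$. Then $|\hat f-f^*|>2\Lambda\sigma+\sqrt\kappa$ on fewer than $6pN$ points of ${\cal D}_1$. If $\|\hat f-f^*\|\ge\bar\rho$, then $|\hat f-f^*|\ge\|\hat f-f^*\|/4$ on at least $9pN$ points. Hence $\|\hat f-f^*\|$ and $\|\hat f-Y\|$ are both $\lesssim\sigma+\bar\rho+\sqrt\kappa$.

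Conditionally on ${\cal D}_1$, Chebyshev's inequality gives
$$
\Pr\big(\hat\sigma>e\sqrt N\|\hat f-Y\|\big)\le\binom Nk(e^2N)^{-k}\le e^{-2k}.
$$
By \eqref{eq:valid}, ${\rm diam}(F',L_2)\lesssim\hat\sigma+\bar\rho$. The second assertion follows.

\emph{Step 3: the reference point.} Put $h=\hat f-f^*$. If $\|h\|\le8\hat\sigma$, then $f^*\in F'$ by \eqref{eq:valid}, and we set $f_0=f^*$.

Suppose instead that $\|h\|>8\hat\sigma$. Given ${\cal D}_1$, let $t\ge0$ be the least number with $\Pr(|\hat f-Y|>t)\le8k/N$. Then $\Pr(|\hat f-Y|\ge t)\ge8k/N$, so Chernoff's bound gives $\hat\sigma\ge t$ outside an event of probability $e^{-k}$. In that case $E=\{|\hat f(X)-Y|>\hat\sigma\}$ has probability at most $8k/N$. Writing $\hat f-Y=h+\xi$ on $E$,
\begin{align*}
0\le R(\hat f)-R(f^*)&=2\E h(\hat f-Y)-\|h\|^2\\
&\le2\hat\sigma\|h\|+2\sigma\|h\|(8k/N)^{1/2}+2L^2\|h\|^2(8k/N)^\alpha-\|h\|^2\\
&\le2\sigma\|h\|(8k/N)^{1/2}-\|h\|^2/2,
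\end{align*}
where we used $N\ge Ck$. Thus $\|h\|^2$ and $R(\hat f)-R(f^*)$ are $\lesssim\sigma^2k/N$, and we set $f_0=\hat f\in F'$.

In either case, pick $v_0\in V$ with $\|v_0-f_0\|\le2\beta^3\bar\rho$. The third assertion follows from the Cauchy--Schwarz bound
\begin{equation}\label{eq:lip}
|R(f)-R(g)|\le\|f-g\|\big(2\sigma+\|f-f^*\|+\|g-f^*\|\big),
\end{equation}
applied to $v_0$ and $f_0$.
\endproof

\subsection{The chained comparison}
In this subsection and the next, we assume that
\begin{equation}\label{eq:k}
k\ge k_0,\qquad\sqrt{k/N}\le\zeta,\qquad\sigma\sqrt{k/N}\le\zeta r.
\end{equation}

\begin{Theorem}\label{thm:chain}
Given $\gamma\ge1$ and $0<\eta<1$, there are $\theta$ and $\zeta_0$, depending only on $q,L,\gamma,\eta$, with the following property. Let $\zeta\le\zeta_0$, and let $r>r_G$ satisfy \eqref{eq:k}. Fix $V\subset F$, $v_0\in V$ and $d$ such that
$$
\|v-w\|/\gamma\le d(v,w)\le\|v-w\|\ \text{ on }V,\qquad\|v_0-f^*\|\le r,\qquad{\rm diam}(V,L_2)\le e^Nr.
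$$
Then with probability at least $1-20e^{-k}$, every $v\in V$ satisfies
$$
\big|A_{V,d}(v,v_0)-(R(v)-R(v_0))\big|\le\eta\max(\|v-v_0\|^2,r^2).
$$
\end{Theorem}

We first treat a single link. The free parameter $J$ below is not used by the procedure. It lets us sum over scales without a logarithmic loss.

\begin{Lemma}\label{lem:link}
There is $\theta_0=\theta_0(q)>0$ such that if $k_0\le K\le\theta_0N$, $J\ge1$ and $f,g\in U$, then with probability at least $1-e^{-4K}(J^{-1/2}+N^{-1})$,
\begin{align*}
&\big|\Med_K(f,g)-(R(f)-R(g))\big|\\
&\qquad\lesssim\|f-g\|\Big(\sigma\sqrt{\frac KN}\Big(1+\frac JK\Big)+\Big(\frac KN\Big)^{\alpha/2}\big(\|f-f^*\|+\|g-f^*\|\big)\Big).
\end{align*}
\end{Lemma}

\proof Let $h=f-g$ and $Z=h\cdot(f+g-2f^*)$, so that $(f-Y)^2-(g-Y)^2=2\xi h+Z$. By H\"older's inequality,
$$
\|Z\|_{L_{q/2}}\le M:=L^2\|h\|(\|f-f^*\|+\|g-f^*\|).
$$
Each block $I$ has size $m\ge N/(2K)$. The von Bahr--Esseen inequality \cite{vBE} states that $\E|\sum W_i|^a\le2\sum\E|W_i|^a$ for independent centred variables and $1\le a\le2$. With $a=q/2$ it gives $\E|P_IZ-\E Z|\le4m^{-\alpha}M$. By the inequalities of Chebyshev and Markov,
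$$
\Pr\Big(|P_I\xi h-\E\xi h|>\frac{u\sigma\|h\|}{\sqrt m}\Big)\le u^{-2},\qquad\Pr\big(|P_IZ-\E Z|>4m^{-\alpha/2}M\big)\le m^{-\alpha/2}.
$$
An event of probability $\pi$ occurs in at least $K/4$ of the blocks with probability at most $2^K\pi^{K/4}$. For the first event take $u=e^{10}(1+J/K)$. As $(1+J/K)^K\ge J$, the bound is at most $e^{-4K}J^{-1/2}$. For the second, choose $\theta_0$ so that $m^{\alpha/16}\ge e^6$. Since $\alpha K/16\ge1$,
$$
2^Km^{-\alpha K/8}\le2^Km^{-1}e^{-6K}\le e^{-4K}/N.
$$
If each event occurs in fewer than $K/4$ blocks, then more than half of the block means obey the claimed estimate, and so does their median.
\endproof

We also use two facts on a finite set $S\subset L_2$; see \cite{T}. Sudakov's inequality states that $\E\max_SG_h\gtrsim t\sqrt{\log|S|}$ if $S$ is $t$-separated. The majorizing measures theorem provides sets $S_s\subset S$ with $|S_s|\le2^{2^s}$ and
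$$
\max_{h\in S}\sum_{s\ge0}2^{s/2}{\rm dist}(h,S_s)\lesssim\E\max_{h\in S}G_h.
$$

\noindent{\bf Proof of Theorem \ref{thm:chain}.} We may assume that $\Delta>0$ and $\theta\le\theta_0$. The implied constants below do not depend on $\gamma$, $\theta$ or $\zeta$. Fix $t\in{\cal T}$ and $x\in{\cal C}_t$ with $v_0\in B_{t,x}$, and put
$$
\tau=r+6\gamma t,\qquad\Gamma=w_N\big((F-f^*)\cap\tau D\big)+\tau\sqrt k,\qquad J_t=\max(t/r,r/t).
$$
Every $v\in V$ with $d(v,x)\le4t$ satisfies $\|v-f^*\|\le\tau$. Since $\tau>r_G$, \eqref{eq:k} gives
\begin{equation}\label{eq:Gamma}
(\sigma+\tau)\Gamma\le3\zeta\sqrt N\tau^2.
\end{equation}
The points counted by $n_{t,x}$ are $t$-separated in $L_2$. Sudakov's inequality, applied to at most $e^N$ of them, yields
\begin{equation}\label{eq:centres}
t\sqrt{\min(k+\log n_{t,x},N)}\lesssim\Gamma.
\end{equation}
We claim that outside an event of probability $2e^{-k}n_{t,x}^{-1}(J_t^{-1/2}+N^{-1})$,
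\begin{equation}\label{eq:ball}
\sup_{v\in B_{t,x}}\big|\hat R_{t,x}(v)-(R(v)-R(x))\big|\lesssim\gamma\big(\zeta\theta^{-1/2}+\theta^{\alpha/2}\big)\tau^2.
\end{equation}

If $s_0>s_1$, then $k+\log n_{t,x}>\theta N/2$, so $t\lesssim\Gamma/\sqrt{\theta N}$ by \eqref{eq:centres}. By \eqref{eq:lip}, $|R(v)-R(x)|\le4\gamma t(\sigma+\tau)$. In this case \eqref{eq:ball} follows deterministically from \eqref{eq:Gamma}.

Suppose that $s_0\le s_1$. By Sudakov's inequality, $B_{t,x}$ contains an $L_2$ net of mesh $C\Gamma/\sqrt N$ with at most $e^N$ points. Apply the majorizing measures theorem to this net. Since $\sum_{s\le s_1}2^{s/2}\lesssim\sqrt N$, the infimum of \eqref{eq:functional} is $\lesssim\Gamma$. As $t\le\Gamma$, the same is true of its value at the chosen sets. Moreover, $2^{s_0/2}t\lesssim\Gamma$ by \eqref{eq:centres}. Hence the lengths $\ell_s(v)=\|\pi_sv-\pi_{s-1}v\|$ satisfy
\begin{equation}\label{eq:lengths}
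\sum_{s=s_0}^{s_1}2^{s/2}\ell_s(v)\lesssim\gamma\Gamma,\qquad\ell_s(v)\le4\gamma t,\qquad\|v-\pi_{s_1}v\|\lesssim\frac{\gamma\Gamma}{\sqrt{\theta N}}.
\end{equation}
There are at most $e^{2\cdot2^s}$ links at level $s$. Apply Lemma \ref{lem:link} to each of them with $K=2^s$ and $J=J_t$. Because $\sum_{s\ge s_0}e^{-2\cdot2^s}\le2e^{-k}/n_{t,x}$, the total failure probability is as claimed. Sum along the chain of $v$, and use \eqref{eq:lip} for the remaining step from $\pi_{s_1}v$ to $v$. By \eqref{eq:lengths}, the left side of \eqref{eq:ball} is at most a constant times
$$
\frac{\gamma\sigma\Gamma}{\sqrt N}+\frac{\gamma\sigma tJ_t}{\sqrt N}\sum_{s\ge0}2^{-s/2}+\gamma t\tau\sum_{s\le s_1}\Big(\frac{2^s}N\Big)^{\alpha/2}+\frac{\gamma(\sigma+\tau)\Gamma}{\sqrt{\theta N}}.
$$
The first and last terms are controlled by \eqref{eq:Gamma}. For the second, $\sigma tJ_t/\sqrt N\le\zeta rtJ_t=\zeta\max(t^2,r^2)\le\zeta\tau^2$. The third is $\lesssim\gamma\theta^{\alpha/2}\tau^2$. This proves \eqref{eq:ball}.

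For a fixed $t$, the centres $x$ with $v_0\in B_{t,x}$ lie within $4t$ of each other, so the sum of $1/n_{t,x}$ over them is at most $1$. (If there are infinitely many, \eqref{eq:ball} is deterministic for all of them.) Also $\sum_{t\in{\cal T}}(J_t^{-1/2}+N^{-1})\le7+3$. So with probability at least $1-20e^{-k}$, \eqref{eq:ball} holds for every ball containing $v_0$.

The scale assigned to $\{v,v_0\}$ is at most $\max(2d(v,v_0),4^{-N}\Delta)$, and $4^{-N}\Delta\le r$. Thus $\tau\le13\gamma\max(\|v-v_0\|,r)$ for its ball. Apply \eqref{eq:ball} to $v$ and to $v_0$ and subtract. It remains to choose first $\theta$ and then $\zeta_0$ small enough.
\endproof

\subsection{The plain comparison}
\begin{Theorem}\label{thm:plain}
Given $0<\eta<1$, there is $\zeta_0=\zeta_0(q,L,\eta)$ such that if $\zeta\le\zeta_0$ and $r>\max(r_Q,r_M)$ satisfies \eqref{eq:k}, then with probability at least $1-Ce^{-ck}$, every $f\in F$ satisfies
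$$
\Med_k(f,f^*)\ge R(f)-R(f^*)-\eta\max(\|f-f^*\|^2,r^2).
$$
\end{Theorem}

\proof We begin with a standard fact (cf.\ \cite{LuM,LL}). Let ${\cal Z}$ be a class of functions of $(X,Y)$, and let $x>0$ satisfy $x\ge C(\Rad({\cal Z})+\sup_{z\in{\cal Z}}\|z\|\sqrt{k/N})$. Then with probability at least $1-e^{-ck}$,
\begin{equation}\label{eq:blocks}
\text{for every }z\in{\cal Z},\text{ at most }k/10\text{ blocks satisfy }|P_Iz-\E z|\ge x.
\end{equation}
Indeed, let $\phi$ rise linearly from $0$ to $1$ on $[x/2,x]$. For large $C$, Chebyshev's inequality gives $\E\phi(|P_Iz-\E z|)\le1/30$. Symmetrize over the blocks, contract, and symmetrize over the observations. This bounds the expected supremum of the centred process $k^{-1}\sum_I\phi(|P_Iz-\E z|)$ by an absolute multiple of $\Rad({\cal Z})/x$, hence by $1/30$. Bounded differences now gives \eqref{eq:blocks}.

\emph{The multiplier term.} Only a quantile of this process is controlled, so we truncate its envelope. For independent symmetric vectors $W_i$, L\'evy's inequality gives $\Pr(\max_i\|W_i\|>y)\le2\Pr(\|\sum W_i\|>y)$. The Hoffmann-J\o rgensen inequality gives $\E\|\sum W_i\|\lesssim y$ if all $\|W_i\|\le y$ and $\Pr(\|\sum W_i\|>y)\le1/24$; see \cite[Propositions 2.3 and 6.8]{LT}. We use both with the supremum norm over $F_r$.

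Let $y=\zeta Nr^2$ and $E=\{\sup_{h\in F_r}|\xi h(X)|\le y\}$. Since $r>r_M$, L\'evy's inequality shows that some observation falls outside $E$ with probability at most $1/50$. In particular $\Pr(E^c)\le1/N$. The symmetrized sum truncated to $E$ then has supremum above $y$ with probability at most $3/100$. Therefore
$$
\Rad(\{\xi h\IND_E:h\in F_r\})\lesssim\zeta r^2.
$$
For $h\in F_r$ we also have $\|\xi h\IND_E\|\le\sigma r$ and $|\E\xi h\IND_{E^c}|\le\sigma r/\sqrt N\le\zeta r^2$. With probability $1-Ce^{-ck}$, at most $k/10$ observations fall outside $E$. By \eqref{eq:blocks} and \eqref{eq:k}, every $h\in F_r$ then satisfies $|P_I\xi h-\E\xi h|\le C\zeta r^2$ on all but $k/5$ blocks.

\emph{The quadratic term.} For $B\ge1$ and $h\in F_r$, put $z_h=\min(h^2,B^2r^2)$. Then $\|z_h\|\le Br^2$ and $\E z_h\ge\|h\|^2-L^qB^{2-q}r^2$. By contraction, $\Rad(\{z_h\})\le4B\zeta r^2$. So \eqref{eq:blocks} shows that, on all but $k/10$ blocks,
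$$
P_Ih^2\ge\|h\|^2-(L^qB^{2-q}+CB\zeta)r^2.
$$

Finally, write $f-f^*=\lambda h$ with $\lambda=\max(1,\|f-f^*\|/r)$ and $h\in F_r$. Choose $B$ large and then $\zeta_0$ small. On at least $7k/10$ blocks,
$$
2\lambda P_I\xi h+\lambda^2P_Ih^2\ge R(f)-R(f^*)-\eta\lambda^2r^2.
$$
The left side is the block mean that defines $\Med_k(f,f^*)$.
\endproof

\section{Proof of Theorem \ref{thm:main}}
Set $\eta_1=1/(20\beta^2)$ and $\eta_2=1/(20\beta^6)$. Take $\theta$ from Theorem \ref{thm:chain} for $\gamma=\beta^3$ and $\eta=\eta_2$. Let $\zeta\le p\sqrt{\eta_1}/128$ be small enough for that theorem and for Theorem \ref{thm:plain} with $\eta=\eta_1$. Let $k=\lceil C\log(2/\delta)\rceil\ge k_0$, with $C$ so large that the exceptional probabilities below sum to at most $\delta$. By increasing $c_0$ we can make $k/N$ as small as needed. If one entry of the minimum in \eqref{eq:main} is infinite, the analysis of the corresponding candidate is omitted.

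\medskip\noindent\emph{The first candidate.} Let $r_1^2=C(r_Q^2+r_M^2+\sigma^2k/N+\kappa)$, with $C$ large enough for \eqref{eq:k}. We check the hypotheses of Lemma \ref{lem:mid} for the class $F$, with $v_0=f^*$, $\gamma=\beta$ and $r=r_1$. Condition (a) is trivial and (b) is Theorem \ref{thm:plain}. For the other two, put
$$
\omega(f,g)=\max\big(\|f-g\|,\sqrt{\eta_1}\,m_f,\sqrt{\eta_1}\,m_g\big),\qquad H_1=\Big\{\frac{f-g}{\omega(f,g)}:f,g\in F\Big\}.
$$
Then $H_1\subset D$ and $H_1\subset(\sqrt{\eta_1}r_1)^{-1}(F_{r_1}-F_{r_1})$. By contraction, the Rademacher average in Lemma \ref{lem:quant} is at most $4\zeta/\sqrt{\eta_1}\le p/32$. That lemma gives $d_1\le\omega$, which implies (d). If $\|f-f^*\|\ge r_1$, then $\omega(f,f^*)=\|f-f^*\|$, and the lemma gives (c). Hence $u_1$ satisfies \eqref{eq:mid} with $\eta_1$ and $r_1$.

\medskip\noindent\emph{The second candidate.} Choose $\bar\rho>0$ with $\Rad(K_{\bar\rho})\le\zeta$ and $\sigma\bar\rho+\bar\rho^2\le\sigma\rho+\rho^2+\kappa$. Let
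$$
r_2^2=C(r_G^2+\sigma\rho+\rho^2+\sigma^2k/N+\kappa).
$$
Condition on ${\cal D}_1,{\cal D}_2$ in the event of Theorem \ref{thm:V}. For large $C$, conditions (a), (c) and (d) hold with $\gamma=\beta^3$, $d=d_1/\beta$ and $r=r_2$. Moreover, \eqref{eq:k} holds and ${\rm diam}(V,L_2)\le Nr_2\le e^Nr_2$. Since ${\cal D}_3$ is independent of $V$, $d_1$ and $v_0$, Theorem \ref{thm:chain} gives (b). Hence $u_2$ satisfies \eqref{eq:mid} with $\eta_2$ and $r_2$.

\medskip\noindent\emph{The last step.} Condition on the first three samples. Let $h=u_1-u_2$, let $a,b$ be as in Definition \ref{def:proc}, and put $x=|a-(R(u_1)-R(u_2))|$. By \eqref{eq:single}, $\|h\|^2/(4\beta^2)\le b\le\|h\|^2/4$. We claim that
\begin{equation}\label{eq:last}
R(\tilde f)\le R(u_i)+(x-b)_+\qquad(i=1,2).
\end{equation}
By symmetry, take $i=1$; the case $\tilde f=u_1$ is trivial. If $\tilde f=u_2$, then $R(u_2)-R(u_1)\le x-a\le x-b$. If $\tilde f$ is the midpoint, then
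$$
R(\tilde f)-R(u_1)=\tfrac12(R(u_2)-R(u_1))-\tfrac14\|h\|^2\le\tfrac12(b+x)-b.
$$
This proves \eqref{eq:last}. Lemma \ref{lem:link}, with $K=k$ and $J=1$, gives for both values of $i$
$$
x\lesssim\|h\|\Big(\sigma\sqrt{k/N}+(k/N)^{\alpha/2}\big(\|h\|+2\|u_i-f^*\|\big)\Big).
$$
When $k/N$ is small, subtracting $\|h\|^2/(4\beta^2)$ and maximizing over $\|h\|$ yields
$$
(x-b)_+\le C\frac{\sigma^2k}N+C\Big(\frac kN\Big)^\alpha\|u_i-f^*\|^2\le C\frac{\sigma^2k}N+\frac{\eta_i}8\|u_i-f^*\|^2.
$$
With \eqref{eq:mid} and \eqref{eq:last}, we conclude that $R(\tilde f)-R(f^*)\le9\min(r_1^2,r_2^2)+C\sigma^2k/N$.
\endproof

\noindent{\bf Proof of Theorem \ref{thm:oracle}.} Return ${\rm Mid}(F,A_{F,d},d)$, with $k$ as above. Apply Theorem \ref{thm:chain} and Lemma \ref{lem:mid} with $V=F$, $v_0=f^*$, $\eta=1/(20\gamma^2)$ and $r^2=C(q,L,\gamma)(r_G^2+\sigma^2k/N+\kappa)+e^{-2N}{\rm diam}^2(F)$.
\endproof

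\subsection{Proof of Corollary \ref{cor}}\label{sec:cor}
Every member of $K_r$ has the form $\int_0^\Lambda\IND_{\{|h|>t\max(\|h\|,r)\}}\,dt$. A class of sets of VC dimension at most $v$ has Rademacher average $\lesssim\sqrt{v/N}$ \cite[Chapter 13]{BLM}. Hence $\Rad(K_r)\lesssim\sqrt{v/N}$ for every $r$, and $\rho=0$ when $N\ge cv$. This proves the first part.

If $F$ is finite, $K_r$ consists of at most $|F|^2$ functions bounded by $\Lambda$, so $\rho=0$ when $N\ge c\log(2|F|)$. Also $w_N((F-f^*)\cap tD)\le t\sqrt{2\log|F|}$. For such $N$, this gives $r_G^2\lesssim\sigma^2\log|F|/N$.
\endproof

Here is the example announced in the introduction. Let $M=(4N)^4$. Let $X\in\R^M$ have independent symmetric coordinates, of absolute value $4N$ with probability $1/M$ and $1$ otherwise. Let $F$ consist of $0$ and the coordinate functions, and let $Y$ be an independent random sign. Assumption \ref{ass} holds with $q=4$, $L=3^{1/4}$ and $\sigma=1$, and $f^*=0$. For $r\le1$, Jensen's inequality gives
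$$
\Rad(F_r)\ge\frac1N\E\sup_{h\in F_r}|h(X)|\ge\frac{r}{\sqrt2N}(1-e^{-1})4N>r.
$$
Thus $r_Q\ge1$, and bounds based on Rademacher fixed points do not even tend to zero. At any fixed confidence, Corollary \ref{cor} gives an excess risk of order $(\log N)/N$.

\subsection{Proof of Theorem \ref{thm:lower}}
\emph{Part 1.} We hide one informative coordinate among many small ones. This device is modelled on the example of \cite{DKRZ}, which shows that metric entropy bounds do not imply learnability.

For $0<\nu<1$, put $M=\lceil32a^{-2}\nu^{-4}(2\nu^{-4})^{4N}\rceil$ and $F=\{\langle t,\cdot\rangle:t\in\R^M,\ \|t\|_1\le a\}$. Let $\mu$ be the law on $\R^M$ with independent symmetric coordinates, of absolute value $1$ with probability $\nu^4$ and $\nu$ otherwise. Under $P_j$, the vector $X$ has the law $\mu$ conditioned on $|x_j|=1$, and $Y=x_j$.

Under $P_j$ the coordinates are independent and symmetric, with $\E x_i^4\le2(\E x_i^2)^2$. Hence $\|h\|_{L_4}^4\le3\|h\|^4$ for every linear $h$. Also $f^*=ax_j$ and $|\xi|=1-a$, so we may take $\sigma=1$. Members of $F-F$ are bounded by $2a$, so $\rho\le2a/\zeta$. Since $\E x_i^2\le2\nu^2$ for $i\ne j$,
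$$
w_N((F-f^*)\cap tD)\le t+C\nu\sqrt{\log M}.
$$
The last term tends to zero with $\nu$; fix $\nu$ so that it is at most $N^{-1/2}$. For $t\ge4/(\zeta\sqrt N)$ the width is then at most $2t$, and $2t(1+t)\le\zeta\sqrt Nt^2$. Thus $r_G\le4/(\zeta\sqrt N)$.

Say that a function $g$ \emph{succeeds} for $j$ if its excess risk under $P_j$ is less than $a$. Its risk is then less than $(1-a)^2+a\le1-a/2$. Clipping $g$ to $[-1,1]$ does not increase any of the risks, so assume that $|g|\le1$. The functions $\psi_j=\nu^{-2}x_j\IND_{\{|x_j|=1\}}$ are orthonormal in $L_2(\mu)$, and success implies
$$
a/4<\E_{P_j}g(X)Y=\nu^{-2}\langle g,\psi_j\rangle_{L_2(\mu)}.
$$
By Bessel's inequality, one function succeeds for at most $16a^{-2}\nu^{-4}$ indices.

Each $P_j$ has density at most $2\nu^{-4}$ with respect to the product of $\mu$ and the uniform law on $\{-1,1\}$. For any procedure, therefore,
$$
\frac1M\sum_{j=1}^MP_j^{\otimes4N}(\tilde f\text{ succeeds for }j)\le\frac{(2\nu^{-4})^{4N}\cdot16a^{-2}\nu^{-4}}M\le\frac12.
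$$

\medskip\noindent\emph{Part 2.} We bound a Jensen gap under a gaussian prior; see \cite[Proposition 2.1]{YY} for a counterpart with a linear objective. Translate so that $t_0=0$, and let
$$
\varphi(z)=\max_{t\in T}\big(2\langle z,t\rangle-|t|^2\big).
$$
The excess risk of $t\in T$ for the target indexed by $z$ is $\varphi(z)-2\langle z,t\rangle+|t|^2$. The function $\varphi$ is convex and $\varphi(0)=0$. If $\Pi$ is the metric projection onto $T$, then $\nabla\varphi=2\Pi$ and $\varphi(z)\ge|\Pi z|^2$, so $|\nabla\varphi|^2\le4\varphi$. Let $g$ be standard gaussian in $\R^n$, and put $\tau=s/(6\sqrt N)$ and $\bar\varphi=\E\varphi(\tau g)$.

Let $w(u)=\E\sup\{\langle g,t\rangle:t\in T,\ |t|\le u\}$ and $r=r(0,s)$. By the definition of $r$, some $u\ge r/2$ satisfies $(s+u)w(u)>\zeta\sqrt Nu^2$. As $w(u)\le u\sqrt n\le\zeta\sqrt Nu/2$, it follows that $\tau w(u)\ge\zeta u^2/12$. Since $\lambda T\subset T$ for $\lambda=\zeta/12$,
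$$
\bar\varphi\ge2\lambda\tau w(u)-\lambda^2u^2\ge(\zeta r/24)^2.
$$
In particular, a large $C(\zeta)$ makes $\bar\varphi/\tau^2$ as large as we wish.

Draw $z=\tau g$ and generate the data from $z$. Then draw $z'$ from the posterior, independently of $z$ given the data. With probability at least $0.98$, the $4N\times n$ design matrix $\mathbb X$ has operator norm at most $6\sqrt N$. In that case the posterior covariance satisfies
$$
\Sigma=(\tau^{-2}I+s^{-2}\mathbb X^T\mathbb X)^{-1}\succeq\tfrac12\tau^2I.
$$
Given such an $\mathbb X$, the vector $\bar z=(z+z')/2$ is centred gaussian with covariance $\tau^2I-\Sigma/2\preceq\frac34\tau^2I$. By convexity, $\E(\varphi(\bar z)|\mathbb X)\le\frac{\sqrt3}2\bar\varphi$.

By the gaussian Poincar\'e inequality, the conditional variances of $\varphi(z)$, $\varphi(z')$ and $\varphi(\bar z)$ given such an $\mathbb X$ are at most $4\tau^2\bar\varphi$. So with probability at least $0.9$,
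$$
\varphi(z),\ \varphi(z')\ge0.95\,\bar\varphi\qquad\text{and}\qquad\varphi(\bar z)\le0.9\,\bar\varphi.
$$
On this event, for any $t\in T$, the average of the excess risks for $z$ and $z'$ is at least $\frac12(\varphi(z)+\varphi(z'))-\varphi(\bar z)\ge\bar\varphi/20$. The vectors $z$ and $z'$ have the same joint law with the data. Hence the output of the procedure has excess risk at least $\bar\varphi/20$ for $z$ with probability at least $0.45$. Since $\Pr(|z|>s)\le\tau^2n/s^2\le1/36$, some fixed $z$ with $|z|\le s$ has the required property.
\endproof

\end{document}
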